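\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}_c}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{\texttt{Claim}}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\numberwithin{equation}{section}

\title[Capillary surfaces: stability, parabolicity and rigidity]{Capillary surfaces: stability, parabolicity and a short proof of rigidity in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hong and Saturnino that half-planes are the only weakly stable noncompact capillary surfaces in a half-space of $\R^3$ with $H\cos\theta\ge0$. Parabolicity is obtained directly from the stability inequality, by testing it with $e^{-\lambda h}|\nabla h|$ for a capacity potential $h$ and letting $\lambda\to\infty$. No positive Jacobi function is needed, and neither is any information on the topology, the conformal structure of the ends or the area growth.
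\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a connected two-sided surface with nonempty boundary, immersed in a half-space of $\R^3$ and complete as a metric space. It is called capillary if it has constant mean curvature $H$ and meets the boundary plane, exactly along $\partial\Sigma$, at a constant angle $\theta\in(0,\pi)$. It is weakly stable if the second variation of the capillary energy is nonnegative for compactly supported variations that preserve volume, and strongly stable if this holds without the volume constraint. Precise conventions are given in Section \ref{sec: prelim}.

\subsection{Noncompact capillary surfaces in a half-space}
Complete two-sided stable minimal surfaces in $\R^3$ are planes, by work of do Carmo--Peng \cite{dCP}, Fischer-Colbrie--Schoen \cite{FCS} and Pogorelov \cite{Po}. Da Silveira \cite{dS} extended this to noncompact weakly stable surfaces of constant mean curvature. The capillary counterpart is due to Hong and Saturnino \cite[Theorem 1.5]{HS}, and it is the rigidity statement behind their curvature estimates. Our purpose is to give a simpler proof of it.

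\begin{theorem}\label{main}
A noncompact immersed capillary surface in a half-space of $\R^3$ with $H\cos\theta\ge0$ is weakly stable exactly when it is a half-plane.
\end{theorem}

The proof in \cite{HS} rests on an extension of Fischer-Colbrie's structure theorem \cite{FC} to surfaces with boundary. One constructs a positive solution of a Robin problem, shows that the conformal metric it defines is complete, doubles the surface, applies Huber's theorem, and identifies the ends with cylinders and half-cylinders. A test function satisfying the volume constraint is then built on these ends. Li--Zhou--Zhu \cite{LZZ} and De Masi--De Philippis \cite{DD} gave shorter arguments for strongly stable minimal surfaces with quadratic area growth; see Guo--Xia \cite{GX} for the anisotropic case. That growth hypothesis supplies the cutoff functions whose existence is the main difficulty in Theorem \ref{main}.

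\subsection{Parabolicity from one test function}
We say that $\Sigma$ is \textit{parabolic} if there are compactly supported Lipschitz functions $\psi_j$, not required to vanish on $\partial\Sigma$, such that
\begin{equation}\label{eq: parabolic}
0\le\psi_j\le1,\qquad \psi_j\to1\ \text{ a.e.},\qquad \int_\Sigma|\nabla\psi_j|^2\to0 .
\end{equation}
We replace the structure theorem by the following intrinsic statement, in which $K$ is the Gaussian curvature and $\kappa$ is the geodesic curvature of the boundary.

\begin{proposition}\label{prop: parabolic}
Let $\Sigma$ be a complete connected Riemannian surface with smooth boundary. Suppose there is a compact set $C$ such that
\begin{equation}\label{eq: P}
P(\varphi):=\int_\Sigma\big(|\nabla\varphi|^2+K\varphi^2\big)+\int_{\partial\Sigma}\kappa\varphi^2\ge0
\end{equation}
for all Lipschitz $\varphi$ with compact support in $\Sigma\setminus C$. Then $\Sigma$ is parabolic.
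\end{proposition}

For surfaces without boundary the conclusion is known, see \cite{FC,Ca}; our contribution is the proof. Let $h$ be the capacity potential of a disk. We test \eqref{eq: P} with $e^{-\lambda h}|\nabla h|$, cut off near $C$. If $h$ were somewhere smaller than it is throughout the cutoff region, the negative contribution from there would outweigh the cost of the cutoff as $\lambda\to\infty$. So $h$ is bounded away from zero, which gives parabolicity. Apart from basic facts about harmonic functions, the only outside input to Theorem \ref{main} is the Michael--Simon inequality, used to see that the area is infinite.

Several ingredients are borrowed. The function $1-\cos\theta\,\nu_3$ and Lemma \ref{lemma: u} are from \cite{HS}, and also appear in \cite{LZZ}. Testing stability with the gradient of a harmonic function goes back to Schoen--Yau \cite{SY} and, on the conformal disk, to \cite{FCS}. Chodosh--Li \cite{CL} use weights depending on the Green function, and Hong--Wang \cite{HW} prove parabolicity of certain stable hypersurfaces by estimating capacity potentials. The large exponential weight is the usual device of Carleman estimates. Li--Lu--Xia \cite{LLX} use Neumann harmonic functions on capillary minimal hypersurfaces of dimension at least three, and they obtain infinite volume from the same trace and Sobolev inequalities as we do. The final step, from parabolicity to rigidity, is of a familiar kind; compare \cite{dS,MPR}.

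\subsection{Organization of the paper}
Section \ref{sec: prelim} fixes notation and records the formulas we need. In Section \ref{sec: structure} we prove Proposition \ref{prop: parabolic}, show that the area is infinite, and deduce Theorem \ref{main}. A closing remark, not needed for the theorem, removes the sign assumption when $|\cos\theta|\le1/2$.

\section{Preliminaries}\label{sec: prelim}

Let $x=(x_1,x_2,x_3):\Sigma\to\{x_3\ge0\}$ be a capillary immersion. We write $\nu$ for the unit normal, $\nu_3=\langle\nu,E_3\rangle$, $A=\langle D_\cdot\nu,\cdot\rangle$, $H=\operatorname{tr}A$, and $\eta$ for the outward conormal. As in \cite{HS}, the angle condition reads
\[
\nu=\sin\theta\,T+\cos\theta\,E_3,\qquad \eta=\cos\theta\,T-\sin\theta\,E_3\qquad\text{along }\partial\Sigma,
\]
where $T$ is a horizontal unit normal to $\partial\Sigma$. Since $H$ is constant, we have the standard identities
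\begin{equation}\label{eq: basic}
\begin{aligned}
&\Delta x_3=-H\nu_3, &&\Delta\nu_3=-|A|^2\nu_3 &&\text{in }\Sigma,\\
&\nabla x_3=-\sin\theta\,\eta,\quad &&\partial_\eta\nu_3=A(\eta,\nabla x_3)=-\sin\theta\,A(\eta,\eta)\quad &&\text{on }\partial\Sigma.
\end{aligned}
\end{equation}
We denote by $\Lip(U)$ the Lipschitz functions with compact support in $U\subset\Sigma$; supports may meet $\partial\Sigma$. By completeness, closed intrinsic balls are compact.

\subsection{Second variation}
The second variation of energy is
\[
Q(\varphi)=\int_\Sigma\big(|\nabla\varphi|^2-|A|^2\varphi^2\big)-\int_{\partial\Sigma}q\varphi^2,\qquad q=\cot\theta\,A(\eta,\eta).
\]
Weak stability means that $Q(\varphi)\ge0$ for all smooth compactly supported $\varphi$ with $\int_\Sigma\varphi=0$. By approximation in $H^1$, the same then holds for $\varphi\in\Lip(\Sigma)$ with $\int_\Sigma\varphi=0$.

Let $\tau$ be a unit tangent to $\partial\Sigma$. From $\eta=\cot\theta\,\nu-E_3/\sin\theta$ we get $\kappa=\langle D_\tau\eta,\tau\rangle=\cot\theta\,A(\tau,\tau)$, so $\kappa+q=H\cot\theta$. Together with the Gauss equation $2K=H^2-|A|^2$, this gives
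\begin{equation}\label{eq: P minus Q}
P(\varphi)-Q(\varphi)=\frac12\int_\Sigma(H^2+|A|^2)\varphi^2+H\cot\theta\int_{\partial\Sigma}\varphi^2 .
\end{equation}
In particular, $P\ge Q$ when $H\cos\theta\ge0$.

\begin{lemma}\label{lemma: u}
The function $u=1-\cos\theta\,\nu_3$ satisfies $0<1-|\cos\theta|\le u\le2$, and
\[
Q(u\varphi)=\int_\Sigma\big(u^2|\nabla\varphi|^2-u|A|^2\varphi^2\big)\qquad\text{for all }\varphi\in\Lip(\Sigma).
\]
\end{lemma}

\begin{proof}
By \eqref{eq: basic}, $\Delta u+|A|^2u=|A|^2$. On $\partial\Sigma$ we have $u=\sin^2\theta$ and $\partial_\eta u=\cos\theta\sin\theta\,A(\eta,\eta)=qu$. Now write $|\nabla(u\varphi)|^2=u^2|\nabla\varphi|^2+\langle\nabla u,\nabla(u\varphi^2)\rangle$ and integrate the last term by parts.
\end{proof}

\subsection{The Sobolev inequality}
The Michael--Simon inequality \cite{MS} (see \cite{HoSp} for immersions) states that there is an absolute constant $c_0$ such that, on any surface immersed in $\R^3$, every nonnegative $\varphi\in\Lip(\Sigma)$ satisfies
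\begin{equation}\label{eq: MS}
\|\varphi\|_{L^2(\Sigma)}\le c_0\int_\Sigma\big(|\nabla\varphi|+|H|\varphi\big)+c_0\int_{\partial\Sigma}\varphi .
\end{equation}
It is usually stated for functions vanishing on $\partial\Sigma$. To obtain \eqref{eq: MS}, apply that case to $\varphi\min\{1,d(\cdot,\partial\Sigma)/\epsilon\}$ and let $\epsilon\to0$.

On a capillary surface, \eqref{eq: basic} and the divergence theorem give
\begin{equation}\label{eq: trace}
\sin\theta\int_{\partial\Sigma}\varphi=\int_\Sigma\big(H\nu_3\varphi-\langle\nabla x_3,\nabla\varphi\rangle\big).
\end{equation}
Hence, with $c_1=c_0(1+1/\sin\theta)$,
\begin{equation}\label{eq: Sobolev}
\|\varphi\|_{L^2(\Sigma)}\le c_1\int_\Sigma\big(|\nabla\varphi|+|H|\varphi\big)\qquad\text{for }0\le\varphi\in\Lip(\Sigma).
\end{equation}

\section{The structure of weakly stable noncompact capillary surfaces}\label{sec: structure}

\subsection{Parabolicity}
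This subsection is purely intrinsic.

\begin{proof}[Proof of Proposition \ref{prop: parabolic}]
Fix a smooth closed disk $B$ in the interior of $\Sigma$, and enlarge $C$ so that $B\subset C$. We first recall the construction of the capacity potential of $B$. Let $\varphi_j$ be a minimizing sequence for $\int_\Sigma|\nabla\varphi|^2$ in the convex set $\{\varphi\in\Lip(\Sigma):\varphi=1\text{ on }B\}$. After truncation, $0\le\varphi_j\le1$. By the parallelogram law, $\nabla\varphi_j$ is Cauchy in $L^2(\Sigma)$. By Rellich's theorem we may therefore assume that
\[
\varphi_j\to h\ \text{ a.e.},\qquad \nabla\varphi_j\to\nabla h\ \text{ in }L^2(\Sigma).
\]
The limit satisfies $0\le h\le1$, equals $1$ on $B$, and has $\int_\Sigma\langle\nabla h,\nabla\varphi\rangle=0$ for all $\varphi\in\Lip(\Sigma)$ vanishing on $B$. By elliptic regularity, $h$ is continuous on $\Sigma$ and smooth on $\Sigma\setminus B$, with
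\[
\Delta h=0\ \text{ in }\Sigma\setminus B,\qquad \partial_\eta h=0\ \text{ on }\partial\Sigma .
\]
The strong maximum principle and Hopf's lemma give $h>0$.

Fix a Lipschitz function $0\le\zeta\le1$ that vanishes near $C$ and such that $1-\zeta$ has compact support $S$. Put $m=\min_Sh\in(0,1]$.

\begin{claim}
$h\ge m$ on all of $\Sigma$.
\end{claim}

For $\lambda>0$ consider, on $\Sigma\setminus B$, the function
\[
f=e^{\lambda(m-h)}|\nabla h|.
\]
It is locally Lipschitz, and $f^2$ is smooth. In an isothermal coordinate with metric $e^{2\sigma}|dz|^2$ we have $|\nabla h|=2e^{-\sigma}|h_z|$, where $h_z$ is holomorphic and $K=-\Delta\sigma$. Since $h$ is harmonic, it follows that $\Delta\log f=K$ wherever $f>0$, whatever the value of $\lambda$. Equivalently,
\begin{equation}\label{eq: Bochner}
\tfrac12\Delta f^2=Kf^2+2|\nabla f|^2 .
\end{equation}
Both sides vanish a.e.\ on $\{f=0\}$, so \eqref{eq: Bochner} holds a.e.\ on $\Sigma\setminus B$. Along $\partial\Sigma$ the vector $\nabla h$ is tangent to the boundary, so
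\[
\tfrac12\partial_\eta|\nabla h|^2=\nabla^2h(\nabla h,\eta)=-\langle\nabla h,\nabla_{\nabla h}\eta\rangle=-\kappa|\nabla h|^2 .
\]
As $\partial_\eta h=0$, we also get $\frac12\partial_\eta f^2=-\kappa f^2$.

Let $\chi\in\Lip(\Sigma\setminus C)$. Multiplying \eqref{eq: Bochner} by $\chi^2$ and integrating by parts, we find
\[
\int_\Sigma K\chi^2f^2+\int_{\partial\Sigma}\kappa\chi^2f^2=-2\int_\Sigma\big(\chi^2|\nabla f|^2+\chi f\langle\nabla\chi,\nabla f\rangle\big).
\]
Adding $\int_\Sigma|\nabla(\chi f)|^2$ to both sides gives
\begin{equation}\label{eq: key}
P(\chi f)=\int_\Sigma f^2|\nabla\chi|^2-\int_\Sigma\chi^2|\nabla f|^2 ,
\end{equation}
and this is nonnegative by hypothesis. Take $\chi=\zeta\rho_R$, where $\rho_R=\min\{1,(2-d(o,\cdot)/R)_+\}$ for a fixed point $o$, and $R$ is so large that $\rho_R=1$ near $S$. We have $f\le|\nabla h|$ on $S\setminus B$ and $f\le e^\lambda|\nabla h|$ on $\Sigma\setminus B$. Therefore
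\[
\int_\Sigma\zeta^2\rho_R^2|\nabla f|^2\le\int_\Sigma|\nabla h|^2|\nabla\zeta|^2+\frac{e^{2\lambda}}{R^2}\int_\Sigma|\nabla h|^2 .
\]
Letting $R\to\infty$ we obtain $\int_\Sigma\zeta^2|\nabla f|^2\le c$, where $c=\int_\Sigma|\nabla h|^2|\nabla\zeta|^2$ \textit{does not depend on} $\lambda$.

The open set $U=\{h<m\}$ is disjoint from $S$. Thus $\zeta=1$ and $e^{\lambda(m-h)}\ge1$ on $U$. Since $\nabla f=e^{\lambda(m-h)}\big(\nabla|\nabla h|-\lambda|\nabla h|\nabla h\big)$ a.e., we conclude that
\[
\int_U\Big|\,\frac1\lambda\nabla|\nabla h|-|\nabla h|\nabla h\,\Big|^2\le\frac{c}{\lambda^2}.
\]
As $\lambda\to\infty$, Fatou's lemma gives $\nabla h=0$ on $U$. So $\min\{h,m\}$ has zero gradient a.e., and is constant because $\Sigma$ is connected. It equals $m$ on $S$, which proves the claim.

Finally, set $\psi_j=\min\{1,2\varphi_j/m\}$ and $U_j=\{\varphi_j<m/2\}$. By the claim, almost every point lies in only finitely many $U_j$. Hence $\psi_j\to1$ a.e., and by dominated convergence
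\[
\tfrac m2\|\nabla\psi_j\|_{L^2(\Sigma)}=\|\nabla\varphi_j\|_{L^2(U_j)}\le\|\nabla\varphi_j-\nabla h\|_{L^2(\Sigma)}+\|\nabla h\|_{L^2(U_j)}\to0.\qedhere
\]
\end{proof}

\subsection{Weakly stable capillary surfaces in a half-space of $\R^3$}
The next lemma, which does not involve stability, allows us to meet the volume constraint.

\begin{lemma}\label{lemma: area}
A noncompact capillary surface in a half-space of $\R^3$ has infinite area.
\end{lemma}

\begin{proof}
Fix $p\in\Sigma$ and let $a(t)$ be the area of the intrinsic ball of radius $t$ about $p$. For $0<t\le1$ put $\varphi=(t-d(p,\cdot))_+$ and $W(t)=\int_\Sigma\varphi=\int_0^ta(s)\,ds$, so that $0<W\le a$. By the Cauchy--Schwarz inequality and \eqref{eq: Sobolev},
\[
W\le a^{1/2}\|\varphi\|_{L^2(\Sigma)}\le c_1a^{1/2}(a+|H|W)\le c_2a^{3/2},\qquad c_2=c_1(1+|H|).
\]
Since $W'=a$ a.e., this says that $(W^{1/3})'\ge\frac13c_2^{-2/3}$. Hence $a(1)\ge W(1)\ge1/(27c_2^2)$ for every $p$. Being complete and noncompact, $\Sigma$ contains infinitely many disjoint unit balls.
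\end{proof}

\begin{customthm}{\ref{main}}
A noncompact immersed capillary surface in a half-space of $\R^3$ with $H\cos\theta\ge0$ is weakly stable exactly when it is a half-plane.
\end{customthm}

\begin{proof}
On a half-plane $Q(\varphi)=\int_\Sigma|\nabla\varphi|^2\ge0$. Conversely, let $\Sigma$ be weakly stable.

We first observe that $Q\ge0$ on $\Lip(\Sigma\setminus C)$ for some compact set $C$. This is trivial unless $Q(\varphi_0)<0$ for some $\varphi_0\in\Lip(\Sigma)$. In that case $\int_\Sigma\varphi_0\neq0$, and we let $C$ be the support of $\varphi_0$. Given $\varphi\in\Lip(\Sigma\setminus C)$, choose $t$ with $\int_\Sigma(\varphi+t\varphi_0)=0$. Then
\[
0\le Q(\varphi+t\varphi_0)=Q(\varphi)+t^2Q(\varphi_0)\le Q(\varphi).
\]
Since $P\ge Q$ by \eqref{eq: P minus Q}, Proposition \ref{prop: parabolic} provides functions $\psi_j$ as in \eqref{eq: parabolic}.

By Lemma \ref{lemma: area} and Fatou's lemma, $\int_\Sigma u\psi_k\to\infty$. So for fixed $j$ the numbers $t_k=\int_\Sigma u\psi_j\big/\int_\Sigma u\psi_k$ tend to $0$. The function $u(\psi_j-t_k\psi_k)$ has integral zero, so weak stability and Lemma \ref{lemma: u} give
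\[
\int_\Sigma u|A|^2(\psi_j-t_k\psi_k)^2\le4\int_\Sigma|\nabla\psi_j-t_k\nabla\psi_k|^2 .
\]
Let $k\to\infty$ and then $j\to\infty$. By Fatou's lemma $\int_\Sigma u|A|^2=0$, that is, $A\equiv0$.

Thus $x$ is a local isometry from $\Sigma$ to a half-plane, taking interior to interior and boundary to boundary. By completeness it is a covering map, and hence an isometry.
\end{proof}

\begin{remark}
The sign of $H\cos\theta$ was used only to discard the last term of \eqref{eq: P minus Q}. It is irrelevant if $\partial\Sigma$ is compact, as noted in \cite{HS}, because we can then take $C\supset\partial\Sigma$.

It is also irrelevant if $|\cos\theta|\le1/2$. In this range $|\cos\theta|/\sin^2\theta\le2/3$. Apply \eqref{eq: trace} to $\varphi^2$ and use $|\nabla x_3|^2=1-\nu_3^2$ and Young's inequality to get
\[
|H\cot\theta|\int_{\partial\Sigma}\varphi^2\le\frac89\int_\Sigma|\nabla\varphi|^2+\int_\Sigma\Big(\frac{1-\nu_3^2}{2}+\frac{2|\nu_3|}{3}\Big)H^2\varphi^2 .
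\]
The bracket is at most $\frac{13}{18}$, while $\frac12(H^2+|A|^2)\ge\frac34H^2$. Hence \eqref{eq: P minus Q} gives $Q(\varphi)\le P(\varphi)+\frac89\int_\Sigma|\nabla\varphi|^2$. Combining this with \eqref{eq: key} and $|\nabla(\chi f)|^2\le\frac{17}{16}\chi^2|\nabla f|^2+17f^2|\nabla\chi|^2$, we see that $Q(\chi f)\ge0$ implies
\[
\int_\Sigma\chi^2|\nabla f|^2\le290\int_\Sigma f^2|\nabla\chi|^2 .
\]
Up to the constant, this is the only consequence of \eqref{eq: P} used in the proof of Proposition \ref{prop: parabolic}. So Theorem \ref{main} holds for every $H$ when $\pi/3\le\theta\le2\pi/3$.
\end{remark}

\end{document}
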